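\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\irr}{{\rm Irr}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\gr}{{\rm gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE\bf Bicrossed products with rapid decay:\\[4pt] classification and exact degree}
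\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine all the matched pairs of a discrete group and a compact group for which the dual of the bicrossed product has rapid decay, or polynomial growth. Apart from the same property for the discrete group, the criterion consists of three explicit conditions on its action on the compact group, and involves no length function. We also compute the exact degrees of rapid decay and of growth, and we prove a gap theorem in the finitely generated case.
\end{abstract}

\section{Introduction}

A discrete group has rapid decay, or property $(RD)$, if the operator norm of a function supported in a ball of radius $n$ is at most its $l^2$-norm times a polynomial in $n$. Haagerup \cite{Ha78} discovered this inequality for free groups, Jolissaint \cite{Jo90} developed the general theory, and Vergnioux \cite{Ve07} extended it to discrete quantum groups. The infimum of the possible exponents is the \emph{degree of rapid decay}, studied for groups by Nica \cite{Ni10}. We denote it by $\rd$, and we denote the degree of polynomial growth by $\gr$ (see Definition \ref{DefDegree}).

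A matched pair $(\Gamma,G)$ consists of a countable discrete group $\Gamma$, a second countable compact group $G$, and two compatible actions $\alpha:\Gamma\curvearrowright G$ and $\beta:\Gamma\curvearrowleft G$. It gives rise to a compact quantum group $\GG$, the bicrossed product \cite{VV03,FMP17}. Fima and Wang \cite[Theorems A and B]{FW18} proved that $\widehat{\GG}$ has $(RD)$, or polynomial growth, exactly when $\Gamma$ and $\widehat{G}$ have this property for some \emph{matched} pair of length functions. Being matched amounts to coming from a single length function on $\irr(\GG)$, and their theorems leave open the question of when suitable length functions exist.

Partial answers are known. For crossed products, a sufficient condition involving a $\Gamma$-invariant length function on $\irr(G)$ appears in \cite{FMP17}. Wang \cite{Wa22} studied the matched pairs obtained by twisting a semidirect product by a finite subgroup. For these he proved a similar sufficient condition, and a characterization when $\Gamma$ acts through a finite group of outer automorphisms. He also asked for a unified approach which would relax this finiteness assumption.

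We answer the question for all matched pairs. Let $G^0$ be the identity component of $G$ and $Z_G$ the identity component of the center of $G^0$. The maps $\alpha_\gamma$ are only homeomorphisms of $G$, but they restrict to group automorphisms of $G^0$. Hence $\Gamma$ acts linearly on the rational vector space
$$V:=\widehat{Z_G}\ot_\Z\Q,$$
whose dimension is at most $\dim G$. We call the matched pair \emph{tame} if:
\begin{itemize}
\item[(T1)] $G$ is finite dimensional;
\item[(T2)] for every $\gamma\in\Gamma$, all the complex eigenvalues of $\gamma$ on $V$ are roots of unity;
\item[(T3)] every clopen subset of $G$ has a finite orbit under every finitely generated subgroup of $\Gamma$.
\end{itemize}
For a tame pair, let $\Gamma_u$ be the set of elements which act unipotently on $V$, and put
\begin{equation}\label{EqD}
V_0:=V,\qquad V_{k+1}:=\sum_{\gamma\in\Gamma_u}(\gamma-1)V_k,\qquad D:=\dim G+\sum_{k\geq1}\dim V_k.
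\end{equation}
By Lemma \ref{LemUnip}, $D$ is an integer between $\dim G$ and $\frac12\dim G\,(\dim G+1)$. Here is our main theorem.

\begin{theoremA}
For any matched pair $(\Gamma,G)$ with bicrossed product $\GG$, the two assertions below are equivalent.
\begin{enumerate}
\item The dual $\widehat{\GG}$ has $(RD)$.
\item The group $\Gamma$ has $(RD)$ and the pair $(\Gamma,G)$ is tame.
\end{enumerate}
When they hold, one has $\rd(\widehat{\GG})=\rd(\Gamma)+\frac{D}{2}$.
\end{theoremA}

The length function which witnesses $(RD)$ for $\Gamma$ is arbitrary, and the action $\beta$ does not appear in the criterion. None of the three conditions can be omitted (Example \ref{ExIndep}). The same conditions govern polynomial growth.

\begin{theoremB}
For any matched pair $(\Gamma,G)$ with bicrossed product $\GG$, the two assertions below are equivalent.
\begin{enumerate}
\item The dual $\widehat{\GG}$ grows polynomially.
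\item The group $\Gamma$ grows polynomially and the pair $(\Gamma,G)$ is tame.
\end{enumerate}
When they hold, one has $\gr(\widehat{\GG})=\gr(\Gamma)+D$.
\end{theoremB}

When $\widehat{\GG}$ is finitely generated, so is $\Gamma$, and more can be said. Let $R_\GG(n)$ and $R_\Gamma(n)$ be the best constants in the inequality $\|a\|\leq R\|a\|_2$ on the ball of radius $n$ for a word length. We write $f\preceq g$ if $f(n)\leq Cg(Cn)$ for some integer $C\geq 1$ and all $n\geq1$, and $f\approx g$ if $f\preceq g\preceq f$.

\begin{theoremC}
Suppose that $\widehat{\GG}$ is finitely generated.
\begin{enumerate}
\item If $(\Gamma,G)$ is tame, then $G$ is a Lie group and $R_\GG(n)\approx n^{D/2}R_\Gamma(n)$.
\item If $(\Gamma,G)$ is not tame, then $R_\GG(n)\succeq e^{\sqrt n}R_\Gamma(n)$.
\end{enumerate}
\end{theoremC}

We also show that, for finitely generated $\Gamma$, property $(RD)$ for $\widehat\GG$ forces $\beta$ to factor through a finite quotient of $G$ (Corollary \ref{CorBeta}).

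The proofs use neither the fusion rules nor the main theorems of \cite{FW18}. Their core is the computation of the growth of $\widehat G$ relative to $\widehat\GG$. Several of the ideas have classical models. Garncarek \cite{Ga15} showed that, for $(RD)$ of a group extension, the kernel should be measured with the induced length. The role of eigenvalues, and the principle that slow growth forces finite generation, go back to Wolf \cite{Wo68} and Milnor \cite{Mi68}. Formula \eqref{EqD} is modelled on that of Bass and Guivarc'h \cite{Ba72,Gu73}, and the threshold $e^{\sqrt n}$ is familiar from Grigorchuk's work \cite{Gr89}. For trivial $\Gamma$, the growth exponent $\dim G$ was found in \cite{BV09,DPR17}, and we use this result for Lie groups.

Section 2 collects the background. Section 3 is devoted to the relative growth of $\widehat G$. In Section 4 we express the two degrees without length functions. Section 5 contains the proofs of Theorems A, B and C, followed by examples.

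\section{Preliminaries}

\subsection{Notations}

For subspaces $X,Y$ of an algebra, $XY$ is the linear span of the products $xy$. The linear span of a set $F$ is written $\C F$. For a nondecreasing function $f\geq1$ on the positive integers, put
$$\deg f:=\limsup_{n\to\infty}\frac{\log f(n)}{\log n}\in[0,\infty].$$
Note that $f\preceq g$ implies $\deg f\leq\deg g$.

All our compact quantum groups $\HH$ are of Kac type, with a countable set $\irr(\HH)$ of classes of irreducible representations. On the Hopf $*$-algebra $\Pol(\HH)$ of matrix coefficients we use the reduced C*-norm $\|a\|$ and the norm $\|a\|_2=h(a^*a)^{1/2}$, where $h$ is the Haar state. The dual $\widehat\HH$ is finitely generated if the algebra $\Pol(\HH)$ is.

We call a subspace of $\Pol(\HH)$ \emph{admissible} if it is a finite dimensional self-adjoint subcoalgebra containing $1$. Equivalently, it is the coefficient space of a self-conjugate representation containing the trivial one. The admissible subspaces of a group algebra $\C\Gamma$ are the spaces $\C S$ with $S$ finite, symmetric and containing the unit $e$.

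\subsection{Compact groups}

Let $G$ be a compact group. Its dimension is the supremum of the dimensions of its Lie quotients. We write $G^{ss}$ for the commutator subgroup of $G^0$. The subcoalgebras of $\Pol(G)$ are the subspaces invariant under left and right translations, and restriction to a closed subgroup $K$ maps $\Pol(G)$ onto $\Pol(K)$. We need three standard facts. The first belongs to Peter--Weyl theory, the second is in \cite[Sections 2.1 and 3]{DPR17}, and the third is in \cite[Chapter 9]{HM}.

\begin{itemize}
\item[(G1)] Let $Y\subset\Pol(G)$ be a self-adjoint subcoalgebra containing $1$. Then
$$\ker Y:=\{g\in G\,:\,f(g)=f(e)\text{ for all }f\in Y\}$$
is a closed normal subgroup, and the algebra generated by $Y$ is $\Pol(G/\ker Y)$. The algebra $\Pol(G)$ is finitely generated if and only if $G$ is a Lie group. The locally constant functions on $G$ form the algebra $\Pol(G/G^0)$.
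\item[(G2)] If $G$ is a Lie group and $X\subset\Pol(G)$ is a finite dimensional subspace containing $1$, then $\dim X^n\preceq n^{\dim G}$. If $X$ generates $\Pol(G)$, then $\dim X^n\approx n^{\dim G}$.
\item[(G3)] The subgroup $G^{ss}$ is closed and connected, and $G^0=Z_GG^{ss}$. A continuous surjective homomorphism $G\to L$ maps $G^0$, $Z_G$ and $G^{ss}$ onto $L^0$, $Z_L$ and $L^{ss}$ respectively. If $\dim G<\infty$, then $G^{ss}$ is a semisimple Lie group.
\end{itemize}

By (G3), the torsion-free abelian group $\widehat{Z_G}$ is the directed union of the groups $\widehat{Z_L}$, where $L$ runs over the Lie quotients of $G$. In particular $\dim V\leq\dim G$.

\subsection{Compact bicrossed products}

Our references for this subsection are \cite[Sections 2 and 3]{FMP17} and \cite[Section 2.2]{FW18}. In a matched pair $(\Gamma,G)$, the left action $\alpha$ is by homeomorphisms, the right action $\beta_g(\gamma)=\gamma\cdot g$ is continuous, and
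\begin{equation}\label{EqMatched}
\begin{gathered}
\alpha_\gamma(gg')=\alpha_\gamma(g)\alpha_{\gamma\cdot g}(g'),\qquad
(\gamma\mu)\cdot g=(\gamma\cdot\alpha_\mu(g))(\mu\cdot g),\\
\alpha_\gamma(e)=e,\qquad e\cdot g=e.
\end{gathered}
\end{equation}
The $\beta$-orbits are finite and $(\gamma\cdot G)^{-1}=\gamma^{-1}\cdot G$. The characteristic function $v_{rs}$ of the clopen set $\{g:r\cdot g=s\}$ belongs to $\Pol(G)$.

Each $\alpha_\gamma$ fixes $e$, so it preserves $G^0$. The connected group $G^0$ acts trivially on $\Gamma$. Hence, by \eqref{EqMatched}, $\alpha_\gamma$ restricts to a group automorphism of $G^0$, and therefore of $Z_G$ and of $G^{ss}$. For a function $f$ on one of these groups, or on $G$, we write $\gamma.f:=f\circ\alpha_{\gamma^{-1}}$. This defines in particular the action of $\Gamma$ on $V$.

The reduced C*-algebra of $\GG$ is the reduced crossed product $\Gamma\ltimes C(G)$. It is generated by $C(G)$ and unitaries $u_\gamma$ with $u_\gamma fu_\gamma^*=\gamma.f$. The Haar state is the trace $h(u_\gamma f)=\delta_{\gamma,e}\int_Gf$. The comultiplication extends that of $C(G)$, and the matrix $(u_rv_{rs})_{r,s\in S}$ is a unitary representation of $\GG$ for every finite $\beta$-invariant set $S$.

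The identity $f(\alpha_\gamma(gg'))=\sum_rv_{\gamma r}(g)f(\alpha_\gamma(g)\alpha_r(g'))$ shows that $\Pol(G)$ is $\Gamma$-invariant. Since $u_r=\sum_su_rv_{rs}$, it follows that
$$\Pol(\GG)=\bigoplus_{\gamma\in\Gamma}u_\gamma\Pol(G),$$
and this is a $\Gamma$-grading of the algebra $\Pol(\GG)$. For $F\subset\Gamma$ we write $u(F)$ for the span of the $u_\gamma$ with $\gamma\in F$.

\section{Relative growth in bicrossed products}

\subsection{Quasi-unipotent actions}

In this subsection $\Lambda$ is any group acting linearly on a rational vector space $V$ of finite dimension $d$. The action is \emph{quasi-unipotent} if all the eigenvalues of all the elements of $\Lambda$ are roots of unity. In that case we define $\Lambda_u$ and $V_k$ as in \eqref{EqD}, and we put $\delta(\Lambda,V):=\sum_{k\geq1}\dim V_k$. The two lemmas below follow classical arguments \cite{Wo68,Ba72,Gu73}. We include proofs because $\Lambda$ is not assumed to be solvable.

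\begin{lemma}\label{LemUnip}
Suppose that the action is quasi-unipotent.
\begin{enumerate}
\item The set $\Lambda_u$ is a normal subgroup of finite index, the spaces $V_k$ decrease, and $\dim V_k\leq d-k$ for $k\leq d$.
\item If $\Lambda$ is finitely generated, then the orbits of finitely many vectors generate a finitely generated subgroup of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. Let $\mathbf A$ be the Zariski closure of the image of $\Lambda$ in $GL(V\ot\C)$. Only finitely many roots of unity have degree at most $d$ over $\Q$. So the characteristic polynomial takes finitely many values on $\Lambda$, hence on $\mathbf A$, and it is constant on the identity component $\mathbf A^0$. Thus $\mathbf A^0$ consists of unipotent elements. Conversely, let $a\in\mathbf A$ be unipotent. The polynomial curve $t\mapsto\exp(t\log a)$ lies in $\mathbf A$ for $t\in\Z$, hence for all $t\in\C$, so $a\in\mathbf A^0$. Therefore $\Lambda_u$ is the preimage of $\mathbf A^0$, and is normal of finite index. Each $V_k$ is $\Lambda_u$-invariant, so $V_{k+1}\subset V_k$. By Kolchin's theorem $\Lambda_u$ is unitriangular in a suitable basis, which gives the bound on $\dim V_k$.

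$(2)$. Since $V_d=0$, for $s_1,\dots,s_m\in\Lambda_u$ we have the following identity of operators on $V$:
\begin{equation}\label{EqExpand}
s_1\cdots s_m=\sum_{0\leq k<d}\ \sum_{i_1<\dots<i_k}(s_{i_1}-1)\cdots(s_{i_k}-1).
\end{equation}
Let $S$ be a finite symmetric generating set of $\Lambda_u$. A finite union of $\Lambda$-orbits has the form $\Lambda_uP$ with $P$ finite. By \eqref{EqExpand}, it lies in the subgroup generated by the finite sets
\begin{equation}\label{EqPk}
P_k:=\{(s_1-1)\cdots(s_k-1)p\,:\,s_i\in S,\ p\in P\},\qquad 0\leq k<d.
\end{equation}
The assertion follows.
\end{proof}

\begin{lemma}\label{LemLattice}
Let a finitely generated group $\Lambda$ act by automorphisms on $M\simeq\Z^d$, and put $V=M\ot\Q$. Let $\Omega_n$ be the set of elements of $M$ of length at most $n$ for some word length on $M\rtimes\Lambda$.
\begin{enumerate}
\item If the action on $V$ is not quasi-unipotent, then $|\Omega_n|\succeq e^n$.
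\item If it is quasi-unipotent, then $|\Omega_n|\approx n^{d+\delta(\Lambda,V)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. By Kronecker's theorem, some $\gamma\in\Lambda$ has an eigenvalue $\theta$ with $|\theta|>1$. Replacing $\gamma$ by a power, we may assume $|\theta|\geq2$. Choose an additive map $\varphi:M\to\C$ with $\varphi\circ\gamma=\theta\varphi$, and $p\in M$ with $\varphi(p)\neq0$. For $\epsilon_i\in\{0,1\}$, the elements
$$\sum_{i<n}\epsilon_i\gamma^ip=(\epsilon_0p)\,\gamma\,(\epsilon_1p)\,\gamma\cdots(\epsilon_{n-1}p)\,\gamma\,\gamma^{-n}$$
have length $O(n)$, the right hand side being a product in $M\rtimes\Lambda$. Their images under $\varphi$ are pairwise distinct, because $|\theta|^k>\sum_{i<k}|\theta|^i$.

$(2)$. Up to $\approx$, the function $|\Omega_n|$ does not depend on the generating set, and does not change when $M\rtimes\Lambda$ is replaced by its finite index subgroup $M\rtimes\Lambda_u$. So we assume $\Lambda=\Lambda_u$ and use the generating set $S\cup P$, where $S$ and $P$ are finite symmetric generating sets of $\Lambda$ and $M$. Define $P_k\subset M\cap V_k$ by \eqref{EqPk} and put $d_k=\dim V_k/V_{k+1}$. Then $d+\delta(\Lambda,V)=\sum_k(k+1)d_k$.

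An element $x\in\Omega_n$ is a sum of at most $n$ terms $s_1\cdots s_mp$ with $m\leq n$, $s_i\in S$ and $p\in P$. By \eqref{EqExpand}, $x=\sum_{k<d}x_k$, where $x_k$ is a sum of at most $n^{k+1}$ elements of $P_k$. Choose a basis of $M$ adapted to the filtration $(M\cap V_k)_k$. The coordinate of $x$ along a basis vector in $V_k\setminus V_{k+1}$ depends only on $x_0,\dots,x_k$, so it is $O(n^{k+1})$. There are $d_k$ such basis vectors, and the upper bound follows.

For the lower bound, let $q=(s_1-1)\cdots(s_k-1)p\in P_k$ and let $m_0,\dots,m_k$ be integers between $0$ and $n$. The element
$$(s_1^{m_1}-1)\cdots(s_k^{m_k}-1)(m_0p)$$
is congruent to $m_0\cdots m_k\,q$ modulo $V_{k+1}$. It has length $O(n)$, since the word length satisfies $|(s^m-1)x|\leq2m+2|x|$. By its expansion in base $n\geq2$, every integer $0\leq N<n^{k+1}$ is a sum of $k+1$ such products $m_0\cdots m_k$. Hence we may fix an element $x(q,N)\in M$ of length $O(n)$ congruent to $Nq$ modulo $V_{k+1}$.

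By \eqref{EqExpand} and induction on $k$, the set $P_k$ spans $V_k$ modulo $V_{k+1}$. Choose $Q_k\subset P_k$ giving a basis of $V_k/V_{k+1}$, and consider the sums
$$\sum_{k<d}\sum_{q\in Q_k}x(q,N_q),\qquad 0\leq N_q<n^{k+1}\ \text{ for }q\in Q_k.$$
They have length $O(n)$. If two families $(N_q)$ first differ at level $k$, the two sums differ modulo $V_{k+1}$. So we obtain $\prod_kn^{(k+1)d_k}$ distinct elements.
\end{proof}

\subsection{The three types of relative growth}

We return to a matched pair $(\Gamma,G)$.

\begin{definition}
Let $S\subset\Gamma$ be a finite, symmetric, $\beta$-invariant set containing $e$. Let $W\subset\Pol(G)$ be an admissible subspace containing $v_{rs}$ for all $r,s\in S$. The associated \emph{standard subspace} of $\Pol(\GG)$ is
$$E:=W+{\rm Span}\{u_rv_{rs}\,:\,r,s\in S\}.$$
\end{definition}

By \eqref{EqMatched} we have $(u_rv_{rs})^*=u_{r^{-1}}v_{r^{-1}s^{-1}}$, so $E$ is admissible. The pairs $(S,W)$ are directed by inclusion, and ``for large $E$'' refers to this order. Any given finite dimensional subspace of $\Pol(\GG)$ lies in $E^2$ for large $E$.

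To a standard subspace $E$ we attach the following objects.
\begin{itemize}
\item The subgroup $\Lambda\subset\Gamma$ generated by $S$, and the space $\widetilde W:=\sum_{\lambda\in\Lambda}\lambda.W$.
\item The spaces $Y_n:=E^n\cap\Pol(G)$ for $n\geq1$, and their union $B$.
\item The finite symmetric set $P\subset\widehat{Z_G}$ such that $W|_{Z_G}=\C P$, and the subgroup $M\subset\widehat{Z_G}$ generated by $\Lambda.P$.
\item The set $\Omega_n:=(S\cup P)^n\cap M$, where the power is taken in the group $M\rtimes\Lambda$, which is generated by $S\cup P$.
\end{itemize}
The function $n\mapsto\dim Y_n$ measures the growth of $\widehat G$ inside $\widehat\GG$.

\begin{lemma}\label{LemBalls}
Let $E$ be a standard subspace.
\begin{enumerate}
\item The $Y_n$ form an increasing sequence of admissible subspaces. One has $W\subset Y_1$, $Y_mY_n\subset Y_{m+n}$, and $s.Y_n\subset Y_{n+2}$ for $s\in S$.
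\item One has $Y_n\subset\widetilde W^n$, and $B$ is the algebra generated by $\widetilde W$.
\item One has $u(S^n)Y_n\subset E^{2n}$ and $E^n\subset u(S^n)Y_{2n}$.
\item One has $Y_n|_{Z_G}=\C\Omega_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $u(S)\subset E\subset u(S)W$. Moreover $E$ is a graded subspace, so $E^n$ is graded, with degrees in $S^n$.

$(1)$. Products and intersections of subcoalgebras are subcoalgebras, so $Y_n$ is admissible. The inclusions are immediate, the last one because $s.f=u_sfu_{s^{-1}}$.

$(2)$. Moving the unitaries to the left gives $E^n\subset u(\Lambda)\widetilde W^n$, hence $Y_n\subset\widetilde W^n$. Conversely, by $(1)$, $B$ is a $\Lambda$-invariant algebra containing $W$.

$(3)$. The first inclusion follows from $u(S^n)\subset E^n$. If $u_\gamma f\in E^n$ with $\gamma\in S^n$ and $f\in\Pol(G)$, then $f=u_{\gamma^{-1}}u_\gamma f\in Y_{2n}$. This gives the second one.

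$(4)$. Restriction to $Z_G$ is $\Gamma$-equivariant. So it extends to a homomorphism of $\Gamma$-graded algebras $\rho:\Pol(\GG)\to\C[\widehat{Z_G}\rtimes\Gamma]$ with $\rho(u_\gamma)=\gamma$. Since $v_{rs}=\delta_{r,s}$ on $Z_G$, we get $\rho(E)=\C(S\cup P)$, and $\rho(E^n)$ is the span of $(S\cup P)^n$. Now take the components of degree $e$.
\end{proof}

By (G1), $B=\Pol(L)$ for a quotient group $L$ of $G$, and $\widehat{Z_L}=M$ by (G3) and point $(4)$. Since $B$ is $\Lambda$-invariant, the action of $\Lambda$ descends to an action on $L$ by homeomorphisms. On $L^0$ it is by group automorphisms, because $G^0\to L^0$ is onto. We write $\Lambda_E$, $M_E$ and $L_E$ when $E$ varies.

The next lemma plays the role of counting along the cosets of a subgroup.

\begin{lemma}\label{LemCount}
Let $K$ be a closed normal subgroup of a compact group $L$. If $X\subset\Pol(L/K)$ is a finite dimensional subspace and $Y\subset\Pol(L)$ is admissible, then
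$$\dim(XY)\geq\dim X\cdot\dim(Y|_K).$$
\end{lemma}

\begin{proof}
Choose $x_i\in X$ and $g_i\in L$, for $1\leq i\leq\dim X$, with $x_i(g_{i'})=\delta_{i,i'}$. Choose $y_j\in Y$ and $k_j\in K$, for $1\leq j\leq\dim(Y|_K)$, with $y_j(k_{j'})=\delta_{j,j'}$. The function $g\mapsto x_i(g)y_j(g_i^{-1}g)$ belongs to $XY$, and its value at $g_{i'}k_{j'}$ is $\delta_{i,i'}\delta_{j,j'}$. So these functions are linearly independent.
\end{proof}

\begin{theorem}\label{ThmTypes}
Every standard subspace $E$ is of exactly one of the following three types.
\begin{enumerate}
\item The group $L$ is not a Lie group. Then $\dim Y_{n^2}\geq2^{n-1}$ for all $n\geq1$.
\item The group $L$ is a Lie group and the action of $\Lambda$ on $M\ot\Q$ is not quasi-unipotent. Then $\dim Y_n\succeq e^n$.
\item The group $L$ is a Lie group and the action of $\Lambda$ on $M\ot\Q$ is quasi-unipotent. Then $\dim Y_n\approx n^{\dim L+\delta(\Lambda,M\ot\Q)}$.
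\end{enumerate}
\end{theorem}

\begin{proof}
We view the elements of $B$ as functions on $L$.

Suppose first that $L$ is not a Lie group, and let $N_m:=\ker Y_m\subset L$. We claim that $N_{m+2}\neq N_m$ for all $m\geq1$. Otherwise, by (G1), the algebra generated by $Y_m$ contains $Y_{m+2}$, and hence contains $s.Y_m$ for all $s\in S$. It is then $\Lambda$-invariant and contains $W$, so it equals $B$. Thus $\Pol(L)$ is finitely generated, a contradiction.

By the claim, $Y_{m+2}|_{N_m}$ contains a nonconstant function. It also contains $1$, so its dimension is at least $2$. Put
$$X_n:=Y_1Y_3\cdots Y_{2n-1}\subset Y_{n^2}\cap\Pol(L/N_{2n-1}).$$
Lemma \ref{LemCount} gives $\dim X_{n+1}\geq2\dim X_n$, which proves the estimate for type $(1)$.

Suppose now that $L$ is a Lie group. Then $M$ is free abelian of rank $\dim Z_L$. Put $q:=\dim L^{ss}=\dim L-\dim Z_L$. By Lemma \ref{LemLattice}, it is enough to prove that
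\begin{equation}\label{EqLie}
\dim Y_n\approx n^q\,|\Omega_n|.
\end{equation}

The subgroup $Z_L$ is normal in $L$, and $L/Z_L$ has dimension $q$. Let $X$ be a finite dimensional generating subspace of $\Pol(L/Z_L)$ containing $1$, and choose $c$ with $X\subset Y_c$. By Lemma \ref{LemCount}, Lemma \ref{LemBalls} and (G2),
$$\dim Y_{(c+1)n}\geq\dim(X^nY_n)\geq\dim X^n\cdot|\Omega_n|\succeq n^q\,|\Omega_n|.$$

For the reverse inequality, let $g_i$ be representatives of the finitely many cosets of $L^0=Z_LL^{ss}$. An element $f\in Y_n$ is determined by the functions $(z,x)\mapsto f(g_izx)$ on $Z_L\times L^{ss}$. These lie in $Y_n|_{Z_L}\ot Y_n|_{L^{ss}}$, because $Y_n$ is a subcoalgebra. Hence
$$\dim Y_n\leq[L:L^0]\cdot|\Omega_n|\cdot\dim(Y_n|_{L^{ss}}).$$
The space $W|_{L^{ss}}$ is invariant under the inner automorphisms of $L^{ss}$, and a compact connected semisimple Lie group has a finite outer automorphism group. So $\widetilde W|_{L^{ss}}$ is finite dimensional. Since $Y_n\subset\widetilde W^n$, (G2) gives $\dim(Y_n|_{L^{ss}})\preceq n^q$, and \eqref{EqLie} follows.
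\end{proof}

In particular, the limit
$$\tau(E):=\lim_{n\to\infty}\frac{\log\dim Y_n}{\log n}\in\N\cup\{\infty\}$$
exists. It is nondecreasing in $E$, and it is finite exactly when $E$ has type $(3)$.

\subsection{Tame matched pairs}

\begin{proposition}\label{PropTame}
If $(\Gamma,G)$ is tame, then every standard subspace has type $(3)$.
\end{proposition}

\begin{proof}
Since $M\ot\Q$ is a $\Lambda$-invariant subspace of $V$, the action on it is quasi-unipotent by (T2). It remains to show that $L$ is a Lie group.

We begin with $L^0$. By (T1), (T2) and point $(2)$ of Lemma \ref{LemUnip}, the group $M=\widehat{Z_L}$ is finitely generated, so $Z_L$ is a torus. By (T1) and (G3), $L^{ss}$ is a Lie group. Thus $L^0$, which is a quotient of $Z_L\times L^{ss}$, is a Lie group.

The subgroups $N_n=\ker Y_n\subset L$ decrease and have trivial intersection. A decreasing sequence of closed subgroups of a compact Lie group is stationary, so $N_n\cap L^0=\{e\}$ for some $n\geq1$. By (G1), the algebra $B$ is then generated by $Y_n$ and the locally constant functions on $L$. Hence there is a finite family $\mathcal U$ of clopen subsets of $L$ such that the algebra $B'$ generated by $Y_n$ and $\{1_U:U\in\mathcal U\}$ contains the finite dimensional space $Y_{n+2}$.

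By (T3), applied to the preimages of these sets in $G$, we may enlarge $\mathcal U$ to a finite $\Lambda$-invariant family. Since $s.Y_n\subset Y_{n+2}\subset B'$ for $s\in S$, the algebra $B'$ is now $\Lambda$-invariant. It contains $W$, so $B'=B$. Therefore $\Pol(L)$ is finitely generated and $L$ is a Lie group.
\end{proof}

\begin{theorem}\label{ThmSup}
The supremum of $\tau(E)$ over all standard subspaces $E$ is $D$ if $(\Gamma,G)$ is tame, and is infinite otherwise.
\end{theorem}

\begin{proof}
Any given Lie quotient of $G$ is a quotient of $L_E$ for large $E$, and any given finite subset of $\Gamma$ lies in $\Lambda_E$ for large $E$. In particular, if $\dim G<\infty$, then
\begin{equation}\label{EqLarge}
\dim L_E=\dim G\quad\text{and}\quad M_E\ot\Q=V\quad\text{for large }E.
\end{equation}

Suppose that the pair is tame. In the sums \eqref{EqD} defining the spaces $V_k$, one may replace $\Gamma_u$ by a suitable finite subset. As soon as $\Lambda_E$ contains this subset, $\delta(\Lambda_E,V)=\delta(\Gamma,V)$. By Proposition \ref{PropTame}, Theorem \ref{ThmTypes} and \eqref{EqLarge}, we get $\tau(E)=D$ for large $E$. As $\tau$ is nondecreasing, its supremum is $D$.

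Conversely, suppose that the supremum is finite. Then every $E$ has type $(3)$ and $\dim L_E\leq\tau(E)$, which gives (T1). Condition (T2) now follows from \eqref{EqLarge}. Finally, let $U\subset G$ be clopen and let $\Lambda'\subset\Gamma$ be a finitely generated subgroup. Choose $E$ with $1_U\in W$ and $\Lambda'\subset\Lambda_E$. The functions $\lambda.1_U$, for $\lambda\in\Lambda'$, are projections in $\Pol(L_E)$. The compact Lie group $L_E$ has finitely many connected components, so there are only finitely many such projections. This is (T3).
\end{proof}

\section{Length functions}

Let $\HH$ be a compact quantum group. A length function is a map $l:\irr(\HH)\to[0,\infty)$ which vanishes on the trivial class, is invariant under conjugation, and satisfies $l(x)\leq l(y)+l(z)$ for $x\subset y\ot z$. Let $A_l(n)$ be the span of the coefficients of the classes $x$ with $l(x)\leq n$. For a subspace $X\subset\Pol(\HH)$, put
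$$R(X):=\sup\{\|a\|\,:\,a\in X,\ \|a\|_2\leq1\}.$$

\begin{definition}\label{DefDegree}
With the convention $\inf\emptyset=\infty$, set
\begin{align*}
\rd(\widehat\HH)&:=\inf\{s\geq0\,:\,R(A_l(n))=O(n^s)\text{ for some length function }l\},\\
\gr(\widehat\HH)&:=\inf\{s\geq0\,:\,\dim A_l(n)=O(n^s)\text{ for some length function }l\}.
\end{align*}
The dual $\widehat\HH$ has \emph{property $(RD)$} if $\rd(\widehat\HH)<\infty$, and \emph{polynomial growth} if $\gr(\widehat\HH)<\infty$.
\end{definition}

These are the two properties considered in \cite{Ve07,FW18}. Indeed, the Sobolev $0$-norm used there is the norm $\|\cdot\|_2$ of the Fourier transform, and a polynomial bound on the annuli $k\leq l<k+1$ is equivalent to a polynomial bound on balls. For a discrete group $\Gamma$ one takes $\Pol(\HH)=\C\Gamma$.

The next proposition builds a global length function from bounds on finitely generated pieces. For the growth of countable groups, compare \cite[Corollary 2.10]{Hi08}.

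\begin{proposition}\label{PropLength}
With $E$ running over the admissible subspaces of $\Pol(\HH)$, one has
$$\rd(\widehat\HH)=\sup_E\,\deg R(E^n)\qquad\text{and}\qquad\gr(\widehat\HH)=\sup_E\,\deg(\dim E^n).$$
\end{proposition}

\begin{proof}
Let $m$ stand for either $R$ or $\dim$. Given $l$ and $E$, there is an integer $c\geq1$ with $E\subset A_l(c)$, and then $E^n\subset A_l(cn)$. This gives the inequalities $\geq$.

Conversely, let $s>\sup_E\deg m(E^n)$ and $\epsilon>0$. Write $\Pol(\HH)$ as an increasing union of admissible subspaces $E_k$, $k\geq1$. Choose constants $C_k$ with $m(E_k^n)\leq C_kn^s$ for all $n\geq1$, and integers $1\leq w_1<w_2<\cdots$ with $w_k^\epsilon\geq C_k$. Let $l(x)$ be the least value of $w_{k_1}+\dots+w_{k_p}$ such that the coefficients of $x$ lie in $E_{k_1}\cdots E_{k_p}$, the empty product being $\C1$. Concatenating products and taking adjoints shows that $l$ is a length function.

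If $w_k\leq n<w_{k+1}$, a product of total weight at most $n$ has at most $n$ factors, all contained in $E_k$. Hence $A_l(n)\subset E_k^n$, and $m(A_l(n))\leq C_kn^s\leq n^{s+\epsilon}$. This gives the inequalities $\leq$.
\end{proof}

\section{Rapid decay and polynomial growth}

\subsection{A product formula}

On the subspaces which appear in Lemma \ref{LemBalls}, the constant $R$ can be computed exactly. The morphism $\Psi$ in the proof is the one used in \cite{FW18} to transfer $(RD)$ from $\widehat\GG$ to $\Gamma$.

\begin{lemma}\label{LemProduct}
For every finite nonempty set $F\subset\Gamma$ and every admissible $Y\subset\Pol(G)$,
$$R(u(F)Y)=R(\C F)\sqrt{\dim Y},$$
where $R(\C F)$ is computed in $C^*_r(\Gamma)$.
\end{lemma}

\begin{proof}
Let $(f_i)$ be an orthonormal basis of $Y\subset L^2(G)$. The function $\sum_i|f_i|^2$ does not depend on the basis, so it is translation invariant. It is therefore the constant $\dim Y$. For $\xi\in\C F$ put $u(\xi)=\sum_\gamma\xi(\gamma)u_\gamma$. Since the crossed product is reduced, $\|u(\xi)\|$ is the norm $\|\xi\|$ in $C_r^*(\Gamma)$.

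Any $a\in u(F)Y$ can be written $a=\sum_iu(\xi_i)f_i$ with $\xi_i\in\C F$, and then $\|a\|_2^2=\sum_i\|\xi_i\|_2^2$. Viewing $a$ as the product of a row and a column, we get
$$\|a\|\leq\Big\|\sum_iu(\xi_i)u(\xi_i)^*\Big\|^{1/2}\Big\|\sum_if_i^*f_i\Big\|^{1/2}\leq R(\C F)\,\|a\|_2\,\sqrt{\dim Y}.$$

Since $e\in G$ is fixed by $\alpha$, evaluation at $e$ induces a $*$-homomorphism $\Psi:\Gamma\ltimes C(G)\to C^*_r(\Gamma)$ with $\Psi(u_\gamma f)=f(e)\gamma$. The function $f=\sum_i\overline{f_i(e)}f_i$ satisfies $f(e)=\|f\|_2^2=\dim Y$. For $\xi\in\C F$ and $a=u(\xi)f$ we obtain
$$\|a\|\geq\|\Psi(a)\|=\|\xi\|\dim Y\qquad\text{and}\qquad\|a\|_2=\|\xi\|_2\sqrt{\dim Y}.$$
Taking the supremum over $\xi$ gives the reverse inequality.
\end{proof}

\begin{proposition}\label{PropProduct}
For every standard subspace $E$,
$$R(E^n)\approx R(\C S^n)\sqrt{\dim Y_n}\qquad\text{and}\qquad\dim E^n\approx|S^n|\dim Y_n.$$
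\end{proposition}

\begin{proof}
By Lemma \ref{LemBalls}, $u(S^n)Y_n\subset E^{2n}$ and $E^n\subset u(S^{2n})Y_{2n}$. Apply Lemma \ref{LemProduct} and the equality $\dim(u(F)Y)=|F|\dim Y$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems A and B]
Let $E$ be a standard subspace. Since $\tau(E)$ is a limit and not only an upper limit, Proposition \ref{PropProduct} gives the following equalities in $[0,\infty]$:
$$\deg R(E^n)=\deg R(\C S^n)+\tfrac12\tau(E),\qquad\deg(\dim E^n)=\deg|S^n|+\tau(E).$$
Each term is nondecreasing on the directed set of pairs $(S,W)$, so the supremum of each sum is the sum of the suprema. Every admissible subspace of $\Pol(\GG)$ lies in $E^2$ for some standard $E$, and every finite subset of $\Gamma$ lies in some $S$. Hence Proposition \ref{PropLength}, applied to $\widehat\GG$ and to $\Gamma$, yields
$$\rd(\widehat\GG)=\rd(\Gamma)+\tfrac12\sup_E\tau(E),\qquad\gr(\widehat\GG)=\gr(\Gamma)+\sup_E\tau(E).$$
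Both theorems now follow from Theorem \ref{ThmSup}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose a standard subspace $E$ which generates $\Pol(\GG)$. Then $\Lambda_E=\Gamma$, $L_E=G$ and $M_E\ot\Q=V$. Any two word lengths are bi-Lipschitz equivalent, so Proposition \ref{PropProduct} reads
$$R_\GG(n)\approx R_\Gamma(n)\sqrt{\dim Y_n}.$$
If the pair is tame, then $E$ has type $(3)$ by Proposition \ref{PropTame}. So $G$ is a Lie group and $\dim Y_n\approx n^D$. Conversely, if $E$ has type $(3)$ then the pair is tame, since (T1) and (T3) are automatic for a compact Lie group. Thus, if the pair is not tame, $E$ has type $(1)$ or $(2)$. In both cases Theorem \ref{ThmTypes} gives $\sqrt{\dim Y_n}\succeq e^{\sqrt n}$.
\end{proof}

\subsection{Consequences and examples}

Although tameness is a condition on $\alpha$, it strongly restricts $\beta$.

\begin{corollary}\label{CorBeta}
If $\Gamma$ is finitely generated and $\widehat\GG$ has $(RD)$, then $\beta$ factors through a finite quotient of $G$.
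\end{corollary}

\begin{proof}
Choose a standard subspace with $\Lambda=\Gamma$, and let $K=\ker B\subset G$. By Theorem A and Proposition \ref{PropTame}, $G/K$ is a Lie group, so $KG^0$ has finite index in $G$. The subgroup $K$ is $\alpha$-invariant, because $B$ is $\Gamma$-invariant and $\alpha$ fixes $e$. It fixes every $s\in S$, because $v_{ss}\in B$. By the second relation in \eqref{EqMatched} and induction on the word length, $K$ fixes every element of $\Gamma$. So does $G^0$, and hence $KG^0$ acts trivially.
\end{proof}

\begin{example}
Let $G$ be a vertex stabilizer in the automorphism group of the Cayley tree of $\Gamma=\mathbb F_2$. The relation $\gamma g=\alpha_\gamma(g)(\gamma\cdot g)$ defines a matched pair for which $\beta$ is faithful. As $G$ is infinite, $\widehat\GG$ does not have $(RD)$, although $\Gamma$ and $\widehat G$ both do.
\end{example}

\begin{example}
In each of the following cases, the pair is tame as soon as $\dim G<\infty$, and $D=\dim G$.
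\begin{enumerate}
\item The group $G$ is a Lie group and $\dim Z_G\leq1$. Then $\Gamma$ acts on $V$ by signs.
\item The group $\Gamma$ is locally finite. For instance, let $G=\prod_\N\Z/2$ act on $\Gamma=\bigoplus_\N\Z/3$ by coordinatewise sign changes, with $\alpha$ trivial. This shows that Corollary \ref{CorBeta} needs finite generation.
\item The group $\Gamma$ acts by automorphisms on a compact group $G_1$, with finite orbits on $\irr(G_1)$, and $G=G_1\rtimes F$ for a finite subgroup $F\subset\Gamma$, with $\alpha_\gamma(g,r)=(\gamma(g),r)$ and $\gamma\cdot(g,r)=r^{-1}\gamma r$. Indeed, every character of $Z_G$ occurs in a representation of $G_1$, so it has a finite orbit. Every open normal subgroup of $G_1$ is the kernel of a representation, so it has a finite orbit too.
\end{enumerate}
The last case covers both main theorems of \cite{Wa22}.
\end{example}

\begin{example}
Let $\Gamma=\mathbb F_2$ act on $G=\T^d\times SU(2)$, with $d\geq2$, each generator acting by a unipotent Jordan block of size $d$ on $\T^d$ and trivially on $SU(2)$. Take $\beta$ trivial. There are infinite orbits in $\irr(G)$, so no proper length function on $\irr(G)$ is $\Gamma$-invariant. Still, $\widehat\GG$ has $(RD)$, with $D=3+\frac12d(d+1)$.
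\end{example}

\begin{example}\label{ExIndep}
Take $\Gamma=\Z$ and $\beta$ trivial. The trivial action on $SU(2)^\N$ violates only (T1), a hyperbolic automorphism of $\T^2$ violates only (T2), and the shift on $(\Z/2)^\Z$ violates only (T3).

It is not enough to test (T3) on cyclic subgroups. If $Q$ is an infinite torsion quotient of $\mathbb F_2$, every element of $\mathbb F_2$ acts with finite order on $(\Z/2)^Q$, but (T3) fails.
\end{example}

Finally, the lower bound in Theorem C cannot be made exponential. Bartholdi and Erschler \cite{BE12} showed that the permutational wreath product of $\Z/2$ by the first Grigorchuk group, over a suitable infinite orbit $X$, has growth $\approx\exp(n^\eta)$ with $\eta=0.767\dots$ This group is $\widehat\GG$ for a pair with $G=(\Z/2)^X$, which is not tame, and $R_\GG(n)$ is at most the square root of its growth function. So the best exponent of $n$ in point $(2)$ of Theorem C lies between $1/2$ and $\eta$. We do not know its value.

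\end{document}
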